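\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\tc}{\widetilde{\chi}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Characterizations of the free-Kummer distribution]{A short proof of the regression characterizations of the free-Kummer and free Poisson distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \'Swieca's theorem that each of three pairs of constant conditional moments characterizes the free-Kummer and free Poisson distributions. All three cases follow from the first two coefficients, at zero and at infinity, of one resolvent identity. We derive this identity from the definition of freeness, using neither cumulants nor the subordination theorem.
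\end{abstract}

\maketitle

\section{Introduction}

For $a,c>0$ and $b\in\R$, let $G(a,c)$ and $K(a,b,c)$ denote the Gamma and Kummer laws on $(0,\infty)$, with densities proportional to $x^{a-1}e^{-cx}$ and $x^{a-1}(1+x)^{-a-b}e^{-cx}$. Hamza and Vallois \cite{HV} found that the map
\[
(x,y)\longmapsto(u,v),\qquad u=\frac{y}{1+x},\quad v=x(1+u),
\]
sends $K(a,b,c)\otimes G(a+b,c)$ to another product measure. This is known as the HV property. Piliszek and Weso{\l}owski showed that it characterizes the two laws \cite{PW1}, and that constancy of two regressions already suffices \cite{PW2}. A version for Kummer and Wishart matrices is due to Ko{\l}odziejek and Piliszek \cite{KP}.

For non-commuting positive variables the map becomes
\begin{equation}\label{UV}
U=(1+X)^{-\frac12}Y(1+X)^{-\frac12},\qquad V=(1+U)^{\frac12}X(1+U)^{\frac12}.
\end{equation}
By passing to the limit of large matrices, Piliszek \cite{P} obtained the free-Kummer distribution $\cK(\alpha,\beta,\gamma)$ and the free HV property: if $X\sim\cK(\alpha,\beta,\gamma)$ is free from a free Poisson variable $Y\sim\nu(\beta,1/\gamma)$, and $\alpha,\beta>1$, then $U$ and $V$ are free. (For the range of parameters see \cite[Theorem 1.2]{S}.) She also proved a converse based on the conditional moments of orders $1$ and $-1$. \'Swieca extended the free-Kummer family to $\alpha\le1$ and proved the following theorem, which is the subject of this paper.

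\begin{theorem}[{\cite[Theorem 1.3]{S}}]\label{main}
Let $X,Y$ be free, positive, non-degenerate random variables in a $W^*$-probability space $(\cA,\varphi)$, and define $U,V$ by \eqref{UV}. Let $(k,l)$ be one of the pairs $(1,-1)$, $(1,2)$, $(-1,-2)$, with $V$ invertible if a negative exponent occurs. Suppose that
\[
\varphi(V^k\mid U)=m_k,\qquad \varphi(V^l\mid U)=m_l
\]
for some real constants $m_k,m_l$. Then $X\sim\cK(\alpha,\beta,\gamma)$ and $Y\sim\nu(\beta,1/\gamma)$, with the positive parameters
\[
\gamma=\frac1{\xi-\eta},\qquad \alpha=\gamma\xi,\qquad \beta=\gamma\varphi(Y),
\]
where
\begin{equation}\label{xieta}
(\xi,\eta)=
\begin{cases}
(m_1,\ 1/m_{-1})&\text{if }(k,l)=(1,-1),\\
(m_1,\ 2m_1-m_2/m_1)&\text{if }(k,l)=(1,2),\\
(m_{-2}/m_{-1}^3,\ 1/m_{-1})&\text{if }(k,l)=(-1,-2).
\end{cases}
\end{equation}
\end{theorem}

The proof in \cite{S} combines Biane's subordination theorem \cite{B}, brought into characterization problems in \cite{EFS}, with the Boolean cumulant method of \cite{SW}. A long cumulant computation evaluates a trace containing two resolvents of $U$. Each of the four regression conditions is then turned into a functional equation, and the three resulting systems are solved separately.

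Our main technical result, Theorem \ref{identity}, replaces these steps. It is a single identity involving one resolvent of $U$ and the resolvent $(1+zV)^{-1}$, and it holds for all free positive $X$ and $Y\ne0$. It expresses the fact that two linear functionals on the algebra generated by $X$ are proportional, so no trace of a product of resolvents has to be evaluated in closed form. Expansion at $z=0$ and $z=\infty$ shows that all three hypotheses imply the same two linear equations. These give the $R$-transform of $Y$ and a quadratic equation for the Cauchy transform of $X$, which we solve directly. No result of \cite{P} or \cite{S} is used.

Some of the ingredients have earlier sources. The expansion of a resolvent into alternating products of centered elements (Lemma \ref{resolvent}) is the device of Haagerup \cite{H} and Lehner \cite{L}. The centering condition in it is that of the coherent potential approximation, whose relation to freeness, for one and for two resolvents, was worked out by Neu and Speicher \cite{NeuS}. In Proposition \ref{kummer} we factor a discriminant, as in \cite{P,Sz}, and we locate its double root by the sign change used in \cite[Proposition 5.5]{S}. The new step is the identity \eqref{master} and the resulting common treatment of the three cases.

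Section 2 fixes the notation and Section 3 defines the two families of distributions. The identity is proved in Section 4, and Theorem \ref{main} is deduced from it in Section 5.

\section{Background and notation}

Throughout, $\cA$ is a von Neumann algebra and $\varphi$ is a faithful normal tracial state on it. Scalars are identified with multiples of the unit. The standard facts recalled here can be found in \cite{NS}.

\subsection{Freeness and conditional expectations}
An element $Z$ is \emph{centered} if $\varphi(Z)=0$. Let $\cB$ and $\cC$ be the unital $C^*$-algebras generated by the self-adjoint variables $X$ and $Y$ respectively. Both are commutative. Freeness of $X$ and $Y$ means that $\varphi$ vanishes on every product of centered elements taken alternately from $\cB$ and $\cC$.

A self-adjoint variable $Z$ is \emph{non-degenerate} if it is not a scalar, or equivalently if $\Var(Z)=\varphi(Z^2)-\varphi(Z)^2>0$.

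The symbol $\varphi(\,\cdot\mid U)$ denotes the $\varphi$-preserving conditional expectation onto the von Neumann algebra generated by $U$. We use it only as follows: if $\varphi(V^n\mid U)=m_n$, then
\begin{equation}\label{reg}
\varphi(V^nf(U))=m_n\,\varphi(f(U))
\end{equation}
for every continuous function $f$ on $[0,\infty)$.

\subsection{Analytic tools}
Let $Z$ be positive with distribution $\mu$. Its Cauchy transform $G_Z(z)=\varphi((z-Z)^{-1})$ is holomorphic on $\C\setminus[0,\|Z\|]$ and strictly decreasing on $(-\infty,0)$. By Stieltjes inversion, $\mu$ has density $-\frac1\pi\operatorname{Im}G_Z$ on any open interval to which $G_Z$ extends continuously from above. Moreover, $\mu(\{0\})=\lim_{x\uparrow0}xG_Z(x)$.

The $R$-transform of $Z$ is the holomorphic function near $0$ defined by
\[
G_Z\big(R_Z(s)+1/s\big)=s.
\]
It is real for real $s$, it determines $\mu$, and $R_Z(s)=\varphi(Z)+\Var(Z)s+O(s^2)$.

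\section{The free Poisson and free-Kummer distributions}

\subsection{The free Poisson distribution}
For $\lambda,c>0$, the free Poisson distribution $\nu(\lambda,c)$ with rate $\lambda$ and jump size $c$ is the law whose $R$-transform is $\lambda c/(1-cs)$; see \cite[Lecture 12]{NS}. In particular, $\nu(\beta,1/\gamma)$ has $R$-transform $\beta/(\gamma-s)$.

\subsection{The free-Kummer distribution}
We need only the parameters $\alpha,\beta,\gamma>0$. The distribution $\cK(\alpha,\beta,\gamma)$ is
\begin{equation}\label{density}
\max\{0,1-\alpha\}\,\delta_0+\frac1{2\pi}\Big(\frac{\gamma+\tau}{x}-\frac{\tau}{x+1}\Big)\sqrt{(x-a)(b-x)}\;\mathbf 1_{(a,b)}(x)\,dx,
\end{equation}
where $0\le a<b$ and $\tau>0$ satisfy
\begin{equation}\label{ab}
\tau\sqrt{(a+1)(b+1)}=\beta,\qquad(\gamma+\tau)\sqrt{ab}=|\alpha-1|,\qquad\gamma\,\frac{a+b}2=\alpha+1-\beta+\tau.
\end{equation}
Eliminating $\tau$ gives the definition in \cite[Section 3.2]{S}, including the separate formula given there for $\alpha=1$, where $a=0$.

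The system \eqref{ab} has at most one such solution. Indeed, the last two equations express $ab$ and $a+b$ through $\tau$, with $a+b$ increasing in $\tau$. The first then reads
\[
\beta^2=\tau^2(1+a+b)+(\alpha-1)^2\frac{\tau^2}{(\gamma+\tau)^2},
\]
and the right side is strictly increasing on the interval of $\tau>0$ where $a+b>0$. Existence need not be assumed, since our proof produces a solution.

\section{The main technical result}

In this section $X$ and $Y$ are free and positive, $Y\neq0$, and $U,V$ are given by \eqref{UV}. No regression condition is imposed. For $t>0$, $r>0$ and $z\ge0$ put
\begin{gather*}
\sigma=U(1+tU)^{-1},\qquad\chi=(r-U)(1+tU)^{-1},\qquad\ts=(1+U)^{-1}\sigma,\qquad\tc=(1+U)\chi,\\
B=(1+tr+X)^{-1},\qquad\Gamma=(1+zV)^{-1}.
\end{gather*}

\begin{theorem}\label{identity}
For every sufficiently small $t>0$ there is $r=r(t)\in(0,\|Y\|]$ such that
\begin{equation}\label{first}
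r=R_Y\big(-t\varphi(B)\big),\qquad\varphi(\sigma)=r\varphi(B),\qquad\varphi(\chi)=r\varphi(XB),
\end{equation}
and, for all $z\ge0$,
\begin{equation}\label{master}
\varphi(\Gamma\sigma)\,\varphi(\Gamma\chi)=\varphi(\Gamma V\ts)\,\big[\varphi(\sigma)-z\varphi(\Gamma\tc)\big].
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{identity}}
We need two lemmas. Let $\cW$ be the norm-closed linear span of the words
\[
y_0x_1y_1\cdots x_ny_n,\qquad n\ge0,
\]
in which all $x_i\in\cB$ and all $y_i\in\cC$ are centered. The first lemma is the only place where freeness enters.

\begin{lemma}\label{words}
For $W,W'\in\cW$ and $g,h\in\cB$,
\[
\varphi(Wg)=0,\qquad\varphi(W'gWh)=\varphi(W'W)\,\varphi(g)\,\varphi(h).
\]
\end{lemma}

\begin{proof}
By linearity and continuity, we may assume that $W,W'$ are words and that each of $g,h$ is either centered or equal to $1$. Then $Wg$ is an alternating product of centered elements. If $g$ is centered, $W'gWh$ is also such a product. If $h$ is centered, so is $WhW'g$, which has the same trace. In these cases both sides of the second formula vanish, and for $g=h=1$ it is trivial.
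\end{proof}

\begin{lemma}\label{resolvent}
Let $P,Q\in\cB$ satisfy $P\ge1$, $Q\ge0$ and $2\|Q\|\|Y\|<1$. There exist $r\in(0,\|Y\|]$ and $W\in\cW$ such that, with $S=(P+rQ)^{-1}$ and $w=\varphi(QS)$,
\begin{gather}
\varphi\big((1+w(Y-r))^{-1}\big)=1,\label{centering}\\
(P+QY)^{-1}=S-QSWS,\qquad Y(P+QY)^{-1}=rS+PSWS.\label{expansion}
\end{gather}
\end{lemma}

\begin{proof}
For $r\in[0,\|Y\|]$ define $S$ and $w$ as in the statement, and let $D=Y-r$. Then $\|D\|\le\|Y\|$ and $0\le QS\le\|Q\|$, so $1+wD\ge\frac12$. Put
\[
x=QS-w\in\cB,\qquad y=D(1+wD)^{-1}\in\cC.
\]
The element $x$ is centered, and $\|x\|\|y\|\le2\|Q\|\|Y\|<1$. The number $\varphi(y)$ depends continuously on $r$. It is positive at $r=0$ and non-positive at $r=\|Y\|$. Fix $r\in(0,\|Y\|]$ with $\varphi(y)=0$. Since $(1+wD)^{-1}=1-wy$, this gives \eqref{centering}.

The factorization $1+QSD=(1+xy)(1+wD)$ shows that $1+QSD$ is invertible and that
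\[
W:=D(1+QSD)^{-1}=y(1+xy)^{-1}=\sum_{n\ge0}(-1)^ny(xy)^n\in\cW.
\]
As $P+QY=S^{-1}(1+QSD)$, we obtain
\[
(P+QY)^{-1}=(1+QSD)^{-1}S=S-QSWS,\qquad D(P+QY)^{-1}=WS.
\]
The second formula in \eqref{expansion} now follows from $Y=r+D$ and $1-rQS=PS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
Write
\[
T=1+X,\qquad u=T^{-1}Y,\qquad v=X(1+u).
\]
With $J=(1+U)^{\frac12}T^{\frac12}$ we have $J^{-1}UJ=u$ and $J^{-1}VJ=v$. Since $\varphi$ is a trace, we may replace $U,V$ by $u,v$ in $\sigma,\chi,\ts,\tc,\Gamma$ and in \eqref{master}. We do so until the last paragraph of the proof.

We have $(1+tu)^{-1}=(T+tY)^{-1}T$. Lemma \ref{resolvent} with $P=T$ and $Q=t$ provides $r$ and $W\in\cW$. Here $S=B$, and \eqref{expansion} gives
\begin{equation}\label{sigmachi}
\sigma=rB+BWBT,\qquad\chi=rXB-(1+tr)BWBT.
\end{equation}
The last two formulas in \eqref{first} follow by Lemma \ref{words}, which also gives $\varphi(X\sigma)=\varphi(\chi)$. Next, $w=t\varphi(B)\in(0,t]$, and \eqref{centering} says that
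\[
G_Y(r-1/w)=-w=G_Y\big(R_Y(-w)-1/w\big).
\]
For small $t$ both arguments of $G_Y$ are negative, so $r=R_Y(-w)$. This proves \eqref{first}.

Now let $z>0$ be small. We have $\Gamma=(P+QY)^{-1}T$ with $P=(1+zX)T$ and $Q=zX$. Lemma \ref{resolvent} provides $r'$ and $W'\in\cW$ such that, with $A=(T+zX(T+r'))^{-1}$,
\begin{equation}\label{Gamma}
\Gamma=AT-zXAW'AT,\qquad(1+u)\Gamma=(T+r')A+AW'AT.
\end{equation}
Consider the following three linear functionals of $h\in\cB$:
\[
L(h)=\varphi(ATBh),\qquad L_1(h)=\varphi(\Gamma h\sigma),\qquad L_2(h)=\varphi(h\sigma)-z\varphi\big((1+u)\Gamma h\chi\big).
\]
Insert \eqref{sigmachi} and \eqref{Gamma} into $L_1$ and $L_2$. By Lemma \ref{words}, the terms containing exactly one of $W,W'$ have trace zero. The terms containing both are given, with $\kappa=\varphi(W'W)$ and $g\in\cB$, by
\[
\varphi(g\cdot AW'AT\cdot h\cdot BWBT)=\kappa L(g)L(h).
\]
Using $zX(T+r')A=1-AT$ in the second line, we get
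\begin{align*}
L_1(h)&=rL(h)-z\kappa L(X)L(h),\\
L_2(h)&=r\varphi(hB)-r\varphi\big((1-AT)hB\big)+z(1+tr)\kappa L(1)L(h)\\
&=rL(h)+z(1+tr)\kappa L(1)L(h).
\end{align*}
Thus $L_1$ and $L_2$ are both scalar multiples of $L$, and therefore
\[
L_1(1)L_2(X)=L_1(X)L_2(1).
\]
This is \eqref{master}. Indeed, $X(1+u)=v$, the trace is cyclic and $\chi$ commutes with $u$, so
\begin{align*}
L_1(1)&=\varphi(\Gamma\sigma),&L_2(X)&=\varphi(\chi)-z\varphi(\Gamma v\chi)=\varphi(\Gamma\chi),\\
L_1(X)&=\varphi(\Gamma v\ts),&L_2(1)&=\varphi(\sigma)-z\varphi(\Gamma\tc).
\end{align*}

We have proved \eqref{master} for small $z>0$. The number $r$ does not depend on $z$, and $V\ge0$, so both sides are real-analytic on $[0,\infty)$. Hence they agree for all $z\ge0$.
\end{proof}

\section{The characterization theorem}

From now on the hypotheses of Theorem \ref{main} are in force, $t>0$ is small, and $r=r(t)$ is as in Theorem \ref{identity}. Since $X,Y\ne0$, we have $U,V\neq0$. By faithfulness, the numbers $\varphi(\sigma)$, $\varphi(\ts)$, $m_k=\varphi(V^k)$ and $m_l=\varphi(V^l)$ are positive. In particular the constants in \eqref{xieta} are well defined, and $\xi>0$.

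\subsection{Equations implied by the regression conditions}

\begin{lemma}\label{linear}
In each of the three cases, with $\xi,\eta$ given by \eqref{xieta},
\begin{equation}\label{twoeq}
\varphi(\chi)=\xi\,\varphi(\ts),\qquad\varphi(\tc)=\eta\,\varphi(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
As $z\to0$ we have $\Gamma=1-zV+O(z^2)$. The coefficients of $z^0$ and $z^1$ in \eqref{master} give
\begin{gather}
\varphi(V\ts)=\varphi(\chi),\label{c1}\\
\varphi(V^2\ts)\varphi(\sigma)+\varphi(V\ts)\varphi(\tc)=\varphi(V\sigma)\varphi(\chi)+\varphi(\sigma)\varphi(V\chi).\label{c2}
\end{gather}
If $V$ is invertible, then $\Gamma=z^{-1}V^{-1}-z^{-2}V^{-2}+O(z^{-3})$ as $z\to\infty$. The coefficient of $z^{-1}$ in \eqref{master}, and then that of $z^{-2}$, give
\begin{gather}
\varphi(V^{-1}\tc)=\varphi(\sigma),\label{c3}\\
\varphi(V^{-2}\tc)\varphi(\ts)=\varphi(V^{-1}\sigma)\varphi(V^{-1}\chi).\label{c4}
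\end{gather}
Put $\xi_t=\varphi(\chi)/\varphi(\ts)$ and $\eta_t=\varphi(\tc)/\varphi(\sigma)$. The elements $\sigma,\chi,\ts,\tc$ are functions of $U$, so \eqref{reg} applies to them. Whenever the powers of $V$ occurring in it have constant regression, each of \eqref{c1}--\eqref{c4} becomes, respectively,
\[
\xi_t=m_1,\qquad m_2+m_1\eta_t=2m_1\xi_t,\qquad m_{-1}\eta_t=1,\qquad m_{-2}\eta_t=m_{-1}^2\xi_t.
\]
For $(k,l)=(1,-1)$ use the first and third of these equations, for $(1,2)$ the first two, and for $(-1,-2)$ the last two. Each time we find $(\xi_t,\eta_t)=(\xi,\eta)$.
\end{proof}

\subsection{Recovering the free-Kummer distribution from a quadratic equation}

\begin{proposition}\label{kummer}
Let $\alpha,\beta,\gamma>0$ and $\delta\in\R$, and put $p(z)=\gamma z(z+1)-(\alpha-1)(z+1)+\beta z$. Let $X\ne0$ be positive, and suppose that $G=G_X$ satisfies
\begin{equation}\label{quadratic}
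z(z+1)G(z)^2-p(z)G(z)+\gamma z+\delta=0
\end{equation}
on $\Omega=\C\setminus[0,\|X\|]$. Then $X\sim\cK(\alpha,\beta,\gamma)$.
\end{proposition}

\begin{proof}
The function $F(z)=p(z)-2z(z+1)G(z)$ is holomorphic on $\Omega$ and real on $(-\infty,0)$. By \eqref{quadratic}, its square is the quartic polynomial
\[
\Delta(z)=p(z)^2-4z(z+1)(\gamma z+\delta).
\]
Moreover,
\begin{equation}\label{data}
F(-1)=-\beta,\qquad\Delta(0)=(\alpha-1)^2,\qquad F(z)=\gamma z^2+(\gamma+\beta-\alpha-1)z+O(1)\quad(z\to\infty).
\end{equation}
Hence $F$ changes sign on $(-\infty,-1)$ and vanishes at $-1-\tau/\gamma$ for some $\tau>0$. This point is a multiple root of $\Delta=F^2$. Consequently
\[
F(z)=\big(\gamma(z+1)+\tau\big)H(z),\qquad H(z)^2=(z-a)(z-b),
\]
where $a,b\in\C$, the function $H$ is holomorphic on $\Omega$, and $H(z)\sim z$ at infinity. In terms of $G$,
\begin{equation}\label{Gformula}
G(z)=\frac{p(z)}{2z(z+1)}-\frac12\Big(\frac{\gamma+\tau}z-\frac\tau{z+1}\Big)H(z).
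\end{equation}

If $a=b$, then $H(z)=z-a$, so $G$ is a real rational function without poles in $(0,\infty)$. This forces $X=0$, which is excluded. Thus $a$ and $b$ are simple zeros of $H^2$, and so they cannot lie in $\Omega$. We may therefore assume $0\le a<b$. Then $H$ is the branch of $\sqrt{(z-a)(z-b)}$ on $\C\setminus[a,b]$ that is negative on $(-\infty,a)$, and $H(z)=z-\frac{a+b}2+O(1/z)$.

The three relations in \eqref{data} now become the three equations in \eqref{ab}. Stieltjes inversion applied to \eqref{Gformula} gives the density in \eqref{density} on $(0,\infty)$. Finally, the mass at the origin is
\[
\lim_{x\uparrow0}xG(x)=\tfrac12\big(1-\alpha+(\gamma+\tau)\sqrt{ab}\,\big)=\max\{0,1-\alpha\}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $w=t\varphi(B)\in(0,t]$. By \eqref{first}, $r=R_Y(-w)$ and $t\varphi(\sigma)=rw$. The definitions of $\ts$ and $\tc$ give
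\[
(t-1)\ts=t\sigma-U(1+U)^{-1},\qquad(t-1)\chi=t\tc-r+U.
\]
Taking traces and using \eqref{twoeq}, we obtain two expressions for the same quantity:
\begin{equation}\label{both}
(t-1)\varphi(\chi)=\xi rw-C_1=\eta rw-r+C_2.
\end{equation}
Here $C_1=\xi\varphi(U(1+U)^{-1})$ and $C_2=\varphi(U)$ do not depend on $t$.

\emph{The distribution of $Y$.} The second equality in \eqref{both} says that
\[
R_Y(s)\big(1-(\xi-\eta)s\big)=C_1+C_2
\]
at $s=-w$. These points are non-zero and tend to $0$ as $t\to0$, so the equation holds for all $s$ near $0$. Its first two Taylor coefficients give $C_1+C_2=\varphi(Y)$ and $\Var(Y)=(\xi-\eta)\varphi(Y)$. Since $Y$ is non-degenerate, $\xi>\eta$. Thus the numbers $\alpha,\beta,\gamma$ in the theorem are positive, and $R_Y(s)=\beta/(\gamma-s)$. Hence $Y\sim\nu(\beta,1/\gamma)$, and also $\gamma r=\beta-rw$.

\emph{The distribution of $X$.} Put $\zeta=-1-tr$ and $G=G_X(\zeta)$, so that $B=(X-\zeta)^{-1}$. From \eqref{first} and $\gamma r=\beta-rw$ we get
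\[
rw=(\zeta+1)G,\qquad\varphi(\chi)=r(1-\zeta G),\qquad\gamma(t-1)r=(\zeta+1)(G-\gamma)-\beta.
\]
Multiplied by $\gamma$, the first equality in \eqref{both} therefore reads
\[
\big[(\zeta+1)(G-\gamma)-\beta\big](1-\zeta G)=\alpha(\zeta+1)G-\gamma C_1.
\]
This is \eqref{quadratic} at the point $\zeta$, with $\delta=\beta+\gamma-\gamma C_1$. As $t\to0$, the points $\zeta<-1$ tend to $-1\in\Omega$. By the identity theorem, \eqref{quadratic} holds throughout $\Omega$. Proposition \ref{kummer} now gives $X\sim\cK(\alpha,\beta,\gamma)$. \qed

\begin{remark}
Boundedness of $V^{-1}$ is not essential. It suffices that $V$ be injective and that the negative powers occurring in the hypothesis lie in $L^1(\varphi)$. Indeed, \eqref{c3} uses only the limits $z\Gamma V\to1$ and $z\Gamma\to V^{-1}$ as $z\to\infty$, and \eqref{c4} uses in addition $z(V^{-1}-z\Gamma)\to V^{-2}$. These hold in $L^1(\varphi)$ by dominated convergence, and the rest of the proof is unchanged.
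\end{remark}

\end{document}
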